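\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\BM}{\partial\mathcal{M}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Cs}{\mathfrak{C}}
\newcommand{\FFF}{\mathfrak{F}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\up}{{\uparrow}}
\newcommand{\un}{\mathbf{1}}

\title{Uniform and Bernoulli measures on infinite traces:\\ a short proof of the Abbes--Mairesse theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbes and Mairesse characterized the memoryless probability measures on the boundary of an irreducible trace monoid and realized them as Markov chains. They also proved that exactly one probability measure gives equal weights to cylinders of equal length. We give a short and self-contained proof of these three results. The main step is a new argument for uniqueness. The cylinder weights of a uniform measure lie in a convex cone of sequences which is stable under the shift $E$ and under $1-E$, so that its extreme rays are geometric. No generating series, asymptotic enumeration or Perron--Frobenius theory is needed. The argument also covers reducible monoids, and the known fact that the M\"obius polynomial has a unique root of smallest modulus becomes a consequence rather than an ingredient.
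\end{abstract}

\section{Introduction}

A trace is a word in which certain pairs of letters are allowed to commute. Traces were studied by Cartier and Foata~\cite{CF} and pictured as heaps of pieces by Viennot~\cite{V}. In concurrency theory they record the runs of a system whose independent actions need not be ordered. Runs that never stop are infinite traces, and they form the boundary of the trace monoid.

Write $\up u$ for the set of infinite traces that start with the finite trace~$u$. Abbes and Mairesse~\cite{AM} introduced two analogues of coin tossing on the boundary. A probability measure $\pr$ is \emph{Bernoulli} if $u\mapsto\pr(\up u)$ is positive and multiplicative. It is \emph{uniform} if $\pr(\up u)$ depends only on the length of~$u$. They described all Bernoulli measures of an irreducible trace monoid, and showed that there is exactly one uniform measure, which is Bernoulli. Our purpose is to prove their theorems by simpler means.

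\medskip\noindent\textbf{An equation with too many solutions.}
Place five letters on the vertices of a pentagon, and let two letters commute when they are not adjacent. Suppose that a measure gives weight $\gamma_n$ to $\up u$ for every $u$ of length~$n$. The set $\up u$ is covered by the five sets $\up(u\cdot a)$, which overlap in five pairs. Hence
\begin{equation}\label{eq:pent}
\gamma_n-5\gamma_{n+1}+5\gamma_{n+2}=0 .
\end{equation}
Both roots $q_0<q_1$ of $1-5X+5X^2$ lie in $(0,1)$. Every mixture of $(q_0^n)$ and $(q_1^n)$ is therefore a positive decreasing solution, although only $(q_0^n)$ comes from a measure.

In~\cite{AM} the unwanted solutions are removed by counting. A ``hat lemma'' produces many disjoint cylinders, the asymptotic number of traces then bounds~$\gamma_n$, and this bound cancels all but one pole of $\sum\gamma_nX^n$. This relies on the fact that the M\"obius polynomial has a unique and simple root of smallest modulus. We use instead the \emph{inequalities} that accompany~\eqref{eq:pent}: for every set $S$ of letters, the part of $\up u$ that is not covered by the sets $\up(u\cdot a)$, $a\in S$, has non-negative measure.

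\medskip\noindent\textbf{Results.}
We prove the three main theorems of~\cite{AM} in full: the characterization of Bernoulli measures, their Markov realization, and the existence and uniqueness of the uniform measure. The last one is obtained for all trace monoids, irreducible or not.

Uniqueness rests on one observation. If $(\gamma_n)$ satisfies the equation and the inequalities, then so do $(\gamma_{n+1})$ and $(\gamma_n-\gamma_{n+1})$. These two sequences add up to $(\gamma_n)$, so an extreme solution is proportional to its own shift. Existence comes from increasing a parameter until one of the inequalities becomes an equality. The long summation which identifies the Markov chain with a Bernoulli measure in~\cite{AM} is replaced by the choice of a longest counterexample.

Three classical results are used without proof: the representation of finite traces by heaps, Kolmogorov's extension theorem, and Minkowski's theorem that a compact convex set in finite dimension is the convex hull of its extreme points. No lemma of~\cite{AM} is assumed.

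\medskip\noindent\textbf{Related work.}
The definitions, and the computation of the law of the layers by inclusion-exclusion, come from~\cite{AM}. The induction in \S\,\ref{sec:converse} is a quick substitute for the graded M\"obius inversion of that paper, which was developed further in~\cite{A,AGJM}. Other constructions of the uniform measure use a Patterson--Sullivan limit, which applies to reducible monoids~\cite{AM2}, or Perron--Frobenius theory, which applies to Artin--Tits monoids~\cite{AGJM}. In these two papers a uniform measure is multiplicative by definition. For the stronger statement, in which only dependence on the length is assumed, the original proof is the only earlier one that we know.

Our inequalities are those of Shearer~\cite{Sh} in the theory of the Lov\'asz local lemma. The identities of \S\,\ref{sec:ident}, and the positivity and first-zero arguments based on them, are standard in that theory; see Scott and Sokal~\cite{SS} and Harvey and Vondr\'ak~\cite{HV}. Inequalities of the same form govern equilibrium states for right-angled Artin monoids~\cite{ALN}. The theorem on the root of smallest modulus is due to Goldwurm and Santini~\cite{GS}; see also~\cite{KMM,Cs}. Lemma~\ref{lem:conn} is known from~\cite{KMM}.

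Proving that an extreme point is multiplicative by splitting off a translate is an old device. It occurs in Choquet's proof of Bernstein's theorem on completely monotone functions~\cite{Ph} and in the Vershik--Kerov ring theorem (see~\cite{GO}). What we believe to be new is the stability property~\eqref{eq:key}, which makes this device applicable to traces, and the resulting proof of Theorem~\ref{thm:uniform}.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:frame} gives the definitions and states the theorems, and Section~\ref{sec:ex} illustrates them. Section~\ref{sec:tools} contains four elementary lemmas, from which the theorems are derived in Section~\ref{sec:proofs}. Section~\ref{sec:concl} concludes.

\section{Framework and results}\label{sec:frame}

\subsection{Trace monoids and their boundary}

Let $\Sigma$ be a finite non-empty alphabet with an irreflexive symmetric relation~$\parallel$. Two letters $a,b$ are \emph{parallel} if $a\parallel b$, and \emph{dependent} otherwise. The \emph{trace monoid} is
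\[
\M=\langle\,\Sigma\mid a\cdot b=b\cdot a\text{ whenever }a\parallel b\,\rangle .
\]
It is \emph{irreducible} if the graph of the dependence relation is connected. We write $0$ for the empty trace, $|u|$ for the length of~$u$, and $u\le v$ if $v\in u\cdot\M$.

A \emph{clique} is a set of pairwise parallel letters, identified with its product in~$\M$. Let $\C$ be the set of cliques and $\Cs=\C\setminus\{0\}$. For $c\in\C$, let $\Sigma_c$ be the set of letters parallel to every letter of~$c$. Note that $c\cap\Sigma_c=\emptyset$.

Call two non-decreasing sequences of traces equivalent if every term of each is dominated by a term of the other. The \emph{boundary} $\BM$ consists of the classes of the sequences that are not eventually constant. For $u\in\M$ and $\xi\in\BM$, write $u\le\xi$ if $u$ is dominated by a term of a sequence representing~$\xi$. The boundary carries the $\sigma$-algebra $\FFF$ generated by the \emph{cylinders} $\up u=\{\xi\in\BM: u\le\xi\}$.

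\subsection{Valuations and Bernoulli measures}

A \emph{valuation} is a function $f:\M\to(0,\infty)$ such that $f(u\cdot v)=f(u)f(v)$ for all $u,v$.

\begin{definition}
A probability measure $\pr$ on $(\BM,\FFF)$ is \emph{Bernoulli} if $u\mapsto\pr(\up u)$ is a valuation, which is then said to be \emph{induced} by~$\pr$.
\end{definition}

For a valuation $f$ and $S\subseteq\Sigma$, put
\[
\mu_S[f]=\sum_{c\in\C,\ c\subseteq S}(-1)^{|c|}f(c),\qquad
\mu_S(X)=\sum_{c\in\C,\ c\subseteq S}(-X)^{|c|}.
\]
Thus $\mu_S[f]=\mu_S(p)$ if $f(u)=p^{|u|}$. The \emph{M\"obius polynomial} of $\M$ is $\mu_\Sigma(X)$. The \emph{M\"obius transform} of $f$ is the function on $\C$ given by
\begin{equation}\label{eq:h}
h(c)=\sum_{d\in\C,\ d\supseteq c}(-1)^{|d|-|c|}f(d)=f(c)\,\mu_{\Sigma_c}[f].
\end{equation}

\begin{definition}
A valuation $f$ is \emph{M\"obius} if $h(0)=0$ and $h>0$ on~$\Cs$. It is \emph{weakly M\"obius} if $\mu_\Sigma[f]=0$ and $\mu_S[f]\ge0$ for all $S\subseteq\Sigma$.
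\end{definition}

\begin{theorem}\label{thm:bern}
Let $\M$ be a trace monoid.
\begin{enumerate}
\item The valuation induced by a Bernoulli measure is weakly M\"obius. If $\M$ is irreducible, it is M\"obius.
\item Every weakly M\"obius valuation, and in particular every M\"obius valuation, is induced by exactly one Bernoulli measure.
\end{enumerate}
\end{theorem}

\subsection{The Cartier--Foata chain}

For cliques $c,c'$, write $c\to c'$ if $c'\cap\Sigma_c=\emptyset$, that is, if each letter of $c'$ depends on some letter of~$c$. Every $\xi\in\BM$ is represented by the partial products of a unique path $C_1(\xi)\to C_2(\xi)\to\cdots$ in~$\Cs$. This is its Cartier--Foata decomposition, recalled in \S\,\ref{sec:heaps}. We call the cliques $C_n(\xi)$ the \emph{layers} of~$\xi$.

\begin{theorem}\label{thm:markov}
Let $\M$ be an irreducible trace monoid.
\begin{enumerate}
\item Let $\pr$ be a Bernoulli measure, $f$ its valuation and $h$ the M\"obius transform of~$f$. Under~$\pr$, the sequence $(C_n)_{n\ge1}$ is an irreducible aperiodic Markov chain on~$\Cs$. Its initial law is $h|_{\Cs}$, which is positive, and its transition matrix is
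\begin{equation}\label{eq:P}
P_{c,c'}=\un_{\{c\to c'\}}\frac{h(c')}{g(c)},\qquad\text{where }\
g(c)=\sum_{c'\in\Cs,\ c\to c'}h(c').
\end{equation}
For every path $c_1\to\dots\to c_n$ in~$\Cs$,
\begin{equation}\label{eq:law}
\pr(C_1=c_1,\dots,C_n=c_n)=f(c_1)\cdots f(c_{n-1})\,h(c_n).
\end{equation}
\item Conversely, let $f$ be a M\"obius valuation with transform~$h$. Then $h|_{\Cs}$ is a probability distribution, and the Markov chain with this initial law and with matrix~\eqref{eq:P} defines a Bernoulli measure on $\BM$ which induces~$f$.
\end{enumerate}
\end{theorem}

\subsection{Uniform measures}

A probability measure $\pr$ on $(\BM,\FFF)$ is \emph{uniform} if $\pr(\up u)=\pr(\up v)$ whenever $|u|=|v|$. Neither positivity nor multiplicativity is assumed.

\begin{theorem}\label{thm:uniform}
Let $\M$ be a trace monoid. Its M\"obius polynomial has a smallest positive root~$p_0$, and:
\begin{enumerate}
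\item there is a Bernoulli measure $\pr_0$ such that $\pr_0(\up u)=p_0^{|u|}$ for all $u\in\M$;
\item $\pr_0$ is the only uniform measure, so that every uniform measure is Bernoulli;
\item $p_0$ is the unique complex root of smallest modulus of the M\"obius polynomial.
\end{enumerate}
\end{theorem}

\section{Examples and applications}\label{sec:ex}

\subsection{Two examples}

In both examples, $\gamma_n$ is the weight that a uniform measure gives to the cylinders $\up u$ with $|u|=n$. If $a\ne b$ are dependent letters, then $\up(u\cdot a)$ and $\up(u\cdot b)$ are disjoint subsets of~$\up u$. This gives the inequality $\gamma_n-2\gamma_{n+1}\ge0$ attached to $S=\{a,b\}$.

For the pentagon of the introduction, the roots are $q_0=(5-\sqrt5)/10$ and $q_1=(5+\sqrt5)/10$. Equation~\eqref{eq:pent} and $\gamma_0=1$ give $\gamma_n=(1-s)q_0^n+sq_1^n$ for some real~$s$, whence
\[
\gamma_n-2\gamma_{n+1}=\bigl((1-s)q_0^n-sq_1^n\bigr)/\sqrt5 .
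\]
Letting $n$ grow, we get $s\le0$ from this inequality and $s\ge0$ from $\gamma_n\ge0$.

The reducible monoid $\{a,b\}^*\times\{c,d\}^*$ has M\"obius polynomial $(1-2X)^2$, whose smallest root is not simple. Here $\gamma_n=(1+sn)2^{-n}$ and $\gamma_n-2\gamma_{n+1}=-s2^{-n}$. The same two inequalities force $s=0$.

\subsection{Parametrizing Bernoulli measures}

Theorem~\ref{thm:bern} and Lemma~\ref{lem:ray} below give at once the following statement, known from~\cite{AGJM} for irreducible monoids.

\begin{corollary}
For every family $(w_a)_{a\in\Sigma}$ of positive numbers, there is exactly one Bernoulli measure $\pr$ for which $(\pr(\up a))_{a\in\Sigma}$ is proportional to $(w_a)_{a\in\Sigma}$. In particular, there is a continuum of Bernoulli measures if $|\Sigma|>1$.
\end{corollary}

\section{Auxiliary tools}\label{sec:tools}

\subsection{Cylinders and layers}\label{sec:heaps}

A \emph{heap} is a finite or countable poset of \emph{pieces}, labelled by letters and considered up to isomorphism, which satisfies three conditions. Each piece has finitely many pieces below it; pieces with dependent labels are comparable; and a piece covers another one only if their labels are dependent. For a finite heap $u$ and a heap~$\eta$, the product $u\cdot\eta$ is formed by putting each piece of $\eta$ above the pieces of $u$ on which it depends, and taking the transitive closure. Viennot's theorem~\cite{V} says that finite heaps form a monoid isomorphic to~$\M$, with the letters as one-piece heaps. The next two paragraphs recall, with their reasons, the standard consequences for infinite traces (see~\cite{GP}).

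If $u$ is a finite lower subset of a heap~$\xi$, with complement~$\eta$, then $\xi=u\cdot\eta$. The pieces with a given label form a chain, so a trace occurs in at most one way as a lower subset of~$\xi$. A non-decreasing sequence of traces therefore has a union. This union is a heap whose finite lower subsets are the traces dominated by some term, and two sequences are equivalent exactly when they have the same union. Every heap is such a union. We thus identify $\BM$ with the set of infinite heaps. The map $\eta\mapsto u\cdot\eta$ is a bijection from $\BM$ onto~$\up u$, and $u\cdot v\le u\cdot\eta$ if and only if $v\le\eta$.

The \emph{level} of a piece is the largest size of a chain ending at it. The pieces of level $n$ are pairwise incomparable, so their labels form a clique~$C_n$, and the heap is $C_1\cdot C_2\cdots$. A piece of level $n+1$ covers one of level~$n$, so $C_n\to C_{n+1}$. Conversely, in a product of cliques $c_1\cdot c_2\cdots$, the pieces of $c_n$ have level at most~$n$, and exactly $n$ if $c_1\to c_2\to\cdots$. Hence the layers put $\BM$ in bijection with the infinite paths of $(\Cs,\to)$. The \emph{height} of a trace is its number of non-empty layers; a product of $n$ cliques has height at most~$n$. Finally, passing to a lower subset does not change levels. So if $u$ has height~$n$, then $u\le\xi$ if and only if $u\le C_1(\xi)\cdots C_n(\xi)$.

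For $u\in\M$ and $S\subseteq\Sigma$, define
\[
U(u,S)=\{u\cdot\eta\;:\;\eta\in\BM,\ C_1(\eta)\cap S=\emptyset\}.
\]

\begin{lemma}\label{lem:U}
We have $U(u,\Sigma)=\emptyset$ and
\begin{equation}\label{eq:IE}
\un_{U(u,S)}=\sum_{c\in\C,\ c\subseteq S}(-1)^{|c|}\,\un_{\up(u\cdot c)} .
\end{equation}
If $c_1\to\dots\to c_n$ is a path in $\Cs$ and $u=c_1\cdots c_n$, then
\begin{equation}\label{eq:atom}
\{C_1=c_1,\dots,C_n=c_n\}=U(u,\Sigma_{c_n}).
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $C_1(\eta)\ne\emptyset$. Both sides of~\eqref{eq:IE} vanish outside~$\up u$. A point $u\cdot\eta$ belongs to $\up(u\cdot c)$ exactly when $c\subseteq C_1(\eta)$. At this point the right side is therefore $\sum_{c\subseteq S\cap C_1(\eta)}(-1)^{|c|}$, which is $1$ if $S\cap C_1(\eta)=\emptyset$ and $0$ otherwise.

For~\eqref{eq:atom}, note that $U(u,\Sigma_{c_n})$ consists of the heaps $u\cdot\eta$ with $c_n\to C_1(\eta)$. For such a heap, $c_1,\dots,c_n,C_1(\eta),C_2(\eta),\dots$ is a path, hence is its sequence of layers. Conversely, if the first $n$ layers of $\xi$ are $c_1,\dots,c_n$, then $\xi=u\cdot\eta$ with $C_1(\eta)=C_{n+1}(\xi)$, and so $c_n\to C_1(\eta)$.
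\end{proof}

By the lemma, the maps $C_n$ are measurable. They generate~$\FFF$, since each cylinder depends on finitely many layers. The lemma also shows that the values of a probability measure on cylinders determine the law of $(C_n)_{n\ge1}$, and thus the measure itself.

\subsection{Two identities and their consequences}\label{sec:ident}

Let $f$ be a valuation with M\"obius transform~$h$. For $a\notin S$, sorting the cliques of $S\cup\{a\}$ according to whether they contain $a$ gives
\begin{equation}\label{eq:del}
\mu_S[f]=\mu_{S\cup\{a\}}[f]+f(a)\,\mu_{S\cap\Sigma_a}[f],\qquad
\mu_S(X)=\mu_{S\cup\{a\}}(X)+X\mu_{S\cap\Sigma_a}(X).
\end{equation}
For real numbers $(t_a)_{a\in\Sigma}$, substituting the definition of $h$ and exchanging the sums gives
\begin{equation}\label{eq:bin}
\sum_{c\in\C}h(c)\prod_{a\in c}(1-t_a)
=\sum_{d\in\C}f(d)\prod_{a\in d}\bigl((1-t_a)-1\bigr)
=\sum_{d\in\C}(-1)^{|d|}f(d)\prod_{a\in d}t_a .
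\end{equation}
Taking $t_a=1$ on $S$ and $t_a=0$ elsewhere, we obtain
\begin{equation}\label{eq:avoid}
\sum_{c\in\C,\ c\cap S=\emptyset}h(c)=\mu_S[f].
\end{equation}

\begin{lemma}\label{lem:pos}
A valuation $f$ is weakly M\"obius if and only if $h\ge0$ and $h(0)=0$. In that case:
\begin{enumerate}
\item $h|_{\Cs}$ is a probability distribution, and the function $g$ of~\eqref{eq:P} satisfies $h=fg$ on~$\Cs$;
\item if $\M$ is irreducible, then $\mu_S[f]>0$ for all $S\ne\Sigma$, and $f$ is M\"obius.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence follows from \eqref{eq:h} and~\eqref{eq:avoid}. For point~1, use $h(0)=0$ and apply \eqref{eq:avoid} with $S=\emptyset$ and with $S=\Sigma_c$. The latter gives $g(c)=\mu_{\Sigma_c}[f]$.

For point~2, suppose that $S\ne\Sigma$ satisfies $\mu_S[f]=0$ and is minimal with this property. It is not empty, so by irreducibility some letter $a\notin S$ depends on a letter of~$S$. Then $S\cap\Sigma_a$ is a proper subset of~$S$, and \eqref{eq:del} gives $\mu_S[f]\ge f(a)\mu_{S\cap\Sigma_a}[f]>0$, a contradiction. Since $\Sigma_c\neq\Sigma$ for $c\in\Cs$, it follows from \eqref{eq:h} that $h>0$ on~$\Cs$.
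\end{proof}

\begin{lemma}\label{lem:ray}
Let $f$ be a valuation, and put $f_t(u)=t^{|u|}f(u)$. There is exactly one $t>0$ for which $f_t$ is weakly M\"obius. It is the smallest positive root of the polynomial $t\mapsto\mu_\Sigma[f_t]$.
\end{lemma}

\begin{proof}
The polynomials $t\mapsto\mu_S[f_t]$ all equal $1$ at $t=0$, and $\mu_{\{a\}}[f_t]=1-tf(a)$. So there is a first $t>0$ at which one of them vanishes. At this $t$ they are all non-negative. By~\eqref{eq:del} they are then non-increasing in~$S$, so $\mu_\Sigma[f_t]=0$. Thus $f_t$ is weakly M\"obius.

Conversely, suppose that $f_s$ is weakly M\"obius. Its transform $h$ is a probability distribution, and \eqref{eq:bin} gives $\mu_\Sigma[f_{st}]=\sum_c h(c)(1-t)^{|c|}>0$ for $0<t<1$. Hence $s$ is the smallest positive root.
\end{proof}

\subsection{A combinatorial lemma}

The following is needed only for the irreducibility of the chain in Theorem~\ref{thm:markov}.

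\begin{lemma}\label{lem:conn}
If $\M$ is irreducible, the graph $(\Cs,\to)$ is strongly connected.
\end{lemma}

\begin{proof}
Since $c\to\{a\}$ for $a\in c$, it suffices to reach every $c'\in\Cs$ from any given singleton~$\{a\}$. We use induction on the sum of the distances from $a$ to the letters of $c'$ in the dependence graph. If $c'\ne\{a\}$, choose $b\in c'\setminus\{a\}$ and a neighbour $b'$ of $b$ which is closer to~$a$. The clique $c=\{b'\}\cup(c'\cap\Sigma_{b'})$ does not contain~$b$, so it has a smaller sum. Moreover $c\to c'$, because each letter of $c'$ belongs to $c$ or depends on~$b'$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{From measures to valuations and Markov chains}

We prove point~1 of Theorems~\ref{thm:bern} and~\ref{thm:markov}. Let $\pr$ be a Bernoulli measure inducing~$f$. Integrating~\eqref{eq:IE} gives
\[
\pr\bigl(U(u,S)\bigr)=f(u)\,\mu_S[f].
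\]
This number is non-negative, and it is zero for $S=\Sigma$. So $f$ is weakly M\"obius. Taking $S=\Sigma_{c_n}$ and using~\eqref{eq:atom}, we obtain~\eqref{eq:law}.

Assume that $\M$ is irreducible. By Lemma~\ref{lem:pos}, $f$ is M\"obius and $h=fg$ on~$\Cs$. Dividing \eqref{eq:law} at rank $n+1$ by \eqref{eq:law} at rank $n$ gives
\[
\pr(C_{n+1}=c_{n+1}\mid C_1=c_1,\dots,C_n=c_n)=\frac{f(c_n)h(c_{n+1})}{h(c_n)}=\frac{h(c_{n+1})}{g(c_n)}
\]
whenever $c_1\to\dots\to c_{n+1}$. Hence $(C_n)$ is the stated Markov chain. It is irreducible by Lemma~\ref{lem:conn}, and aperiodic because $c\to c$.\qed

\subsection{From valuations to measures}\label{sec:converse}

We prove point~2 of the same two theorems. Let $f$ be weakly M\"obius. By point~1 of Lemma~\ref{lem:pos}, the right sides of~\eqref{eq:law} are non-negative, have sum $1$ for $n=1$, and are consistent as $n$ varies, since
\[
\sum_{c'\in\Cs,\ c\to c'}f(c)h(c')=f(c)g(c)=h(c).
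\]
Kolmogorov's theorem provides a probability measure $\pr$ on the infinite paths of $(\Cs,\to)$, that is, on~$\BM$, which satisfies~\eqref{eq:law}.

Put $\delta(u)=\pr(\up u)-f(u)$, so that $\delta(0)=0$. Let $u\ne0$ have layers $c_1,\dots,c_m$. By \eqref{eq:atom}, \eqref{eq:law} and~\eqref{eq:h}, we have $\pr(U(u,\Sigma_{c_m}))=f(u)\mu_{\Sigma_{c_m}}[f]$. In view of~\eqref{eq:IE}, this says that
\begin{equation}\label{eq:tri}
\sum_{d\in\C,\ d\subseteq\Sigma_{c_m}}(-1)^{|d|}\,\delta(u\cdot d)=0 .
\end{equation}
Each trace $u\cdot d$ in this sum has height at most~$m$, because $c_m\cdot d$ is a clique.

Suppose that $\delta$ does not vanish on the finite set of traces of height at most~$n$, for some~$n$. Choose in this set a longest $u$ with $\delta(u)\ne0$. Then the terms $d\ne0$ of~\eqref{eq:tri} vanish, which leaves $\delta(u)=0$, a contradiction. So $\pr$ is Bernoulli and induces~$f$. It is unique because a probability measure is determined by its values on cylinders.

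If $\M$ is irreducible, then the layers under $\pr$ form the chain~\eqref{eq:P} with initial law~$h|_{\Cs}$, by the previous subsection. This is point~2 of Theorem~\ref{thm:markov}.\qed

\subsection{Uniform measures}

We prove Theorem~\ref{thm:uniform}.

\paragraph{Existence.}
Apply Lemma~\ref{lem:ray} to the constant valuation~$1$. It shows that $p_0$ exists, and that $u\mapsto p^{|u|}$ is weakly M\"obius if and only if $p=p_0$. Theorem~\ref{thm:bern} then provides~$\pr_0$.

\paragraph{Uniqueness.}
Let $E$ be the shift on real sequences $\gamma=(\gamma_n)_{n\ge0}$, given by $(E\gamma)_n=\gamma_{n+1}$. Write $\gamma^S=\mu_S(E)\gamma$, so that
\[
\gamma^S_n=\sum_{c\in\C,\ c\subseteq S}(-1)^{|c|}\gamma_{n+|c|}.
\]
Comparing sequences term by term, consider the convex cone
\[
K=\{\gamma\;:\;\gamma^\Sigma=0,\ \text{ and }\gamma^S\ge0\text{ for all }S\subseteq\Sigma\}.
\]
Let $\pr$ be a uniform measure, and let $\gamma_n$ be the value of $\pr(\up u)$ for $|u|=n$. By~\eqref{eq:IE}, we have $\gamma^S_n=\pr(U(u,S))$ for any such~$u$. Hence $\gamma\in K$ and $\gamma_0=1$. The next proposition shows that $\pr$ agrees with $\pr_0$ on cylinders, and so that $\pr=\pr_0$.

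\begin{proposition}\label{prop:cone}
Every $\gamma\in K$ satisfies $\gamma_n=\gamma_0\,p_0^n$ for all $n\ge0$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:key}
\gamma\in K\quad\Longrightarrow\quad E\gamma\in K\ \text{ and }\ \gamma-E\gamma\in K .
\end{equation}
The first assertion is clear. For $a\notin S$, identity~\eqref{eq:del} gives
\[
\gamma^S=\gamma^{S\cup\{a\}}+E\gamma^{S\cap\Sigma_a},
\]
and both terms on the right are non-negative. Dropping the second term shows that $\gamma^S$ is non-increasing in~$S$. Dropping the first term then shows that
\[
\gamma^S\ \ge\ E\gamma^{S\cap\Sigma_a}\ \ge\ E\gamma^S .
\]
Thus $(\gamma-E\gamma)^S\ge0$ for every $S\ne\Sigma$. As $(\gamma-E\gamma)^\Sigma=0$, this proves~\eqref{eq:key}.

Taking $S=\emptyset$, we see that the sequences in $K$ are non-negative and non-increasing. In particular, such a sequence is zero if its first term is zero. It therefore suffices to consider $K_1=\{\gamma\in K:\gamma_0=1\}$. This is a closed, bounded and convex subset of the finite-dimensional space $\ker\mu_\Sigma(E)$, so it is the convex hull of its extreme points.

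Let $\gamma$ be an extreme point of~$K_1$, and let $p=\gamma_1\in[0,1]$. If $0<p<1$, then by~\eqref{eq:key}
\[
\gamma=p\,\frac{E\gamma}{p}+(1-p)\,\frac{\gamma-E\gamma}{1-p}
\]
is a proper convex combination of two points of~$K_1$, whence $E\gamma=p\gamma$. The same conclusion holds if $p=0$ or $p=1$, since then $E\gamma$ or $\gamma-E\gamma$ is an element of $K$ whose first term is zero. So $\gamma_n=p^n$ and $\gamma^S_0=\mu_S(p)$. It follows that $\mu_S(p)\ge0$ for all~$S$ and that $\mu_\Sigma(p)=0$, which excludes $p=0$. The valuation $u\mapsto p^{|u|}$ is thus weakly M\"obius, and $p=p_0$.
\end{proof}

\paragraph{The root of smallest modulus.}
Assume first that $\M$ is irreducible, and let $z$ be a root of $\mu_\Sigma$ with $|z|\le p_0$. For $\varepsilon>0$, put $\gamma_n=p_0^n+\varepsilon\operatorname{Re}(z^n)$. Then $\gamma^\Sigma=0$, and
\[
\gamma^S_n\ \ge\ p_0^n\bigl(\mu_S(p_0)-\varepsilon|\mu_S(z)|\bigr).
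\]
By Lemma~\ref{lem:pos}, $\mu_S(p_0)>0$ for $S\neq\Sigma$, so $\gamma\in K$ when $\varepsilon$ is small. Proposition~\ref{prop:cone} gives $\gamma_1=p_0\gamma_0$, that is, $\operatorname{Re}z=p_0$. Hence $z=p_0$. The general case follows, since $\mu_\Sigma$ is the product of the polynomials $\mu_S$ over the connected components $S$ of the dependence graph.\qed

\section{Conclusion and perspectives}\label{sec:concl}

The three theorems follow from the inclusion-exclusion formula~\eqref{eq:IE} and the identities \eqref{eq:del} and~\eqref{eq:bin}. Irreducibility is used only to make the inequalities strict and to connect the graph of cliques.

The proof of~\eqref{eq:key} depends on the deletion identity~\eqref{eq:del}, which is specific to commutation relations. It would be interesting to find a substitute for other Artin--Tits monoids, and so to decide whether their measures with length-dependent cylinder weights are mixtures of multiplicative ones. Uniqueness cannot hold as stated for those of spherical type, such as braid monoids, which also carry a degenerate multiplicative measure~\cite{AGJM}.

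\end{document}
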